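\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\mol}{\widetilde{\Psi}}
\newcommand{\CNF}{\textsf{CNF}}
\newcommand{\PRG}{\textsf{PRG}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mass}{mass}

\title{\textbf{Fooling Thresholds of Halfspaces: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qin, Yao, Zhao, and Zhou proved that $k$-out-of-$m$ thresholds of halfspaces
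over $\cube$ are $\delta$-fooled by an explicit generator with seed length
$\tO(\kappa^{6+2\varepsilon}\log^{6+2\varepsilon}\!m\cdot
\delta^{-2-2\varepsilon}\log n)$, where $\kappa=\min\{k,m-k+1\}$.
We give a short proof of their theorem, with the smaller seed length
$\tO(\kappa^{3}\log^{6}\!m\cdot\delta^{-2}(\kappa+\log n))$.

The proof assumes no earlier result about halfspaces or polytopes.
A rescaling of each halfspace replaces the regularity reduction.
Logistic smoothing gives a mollifier whose derivatives are all bounded by one
Cauchy estimate. Anticoncentration is proved directly, by flipping the signs
in one bucket of the generator. Apart from standard probabilistic tools, the
only black box is a generator for small-width \CNF{} formulas.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic goal of derandomization is to replace the uniform distribution on
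$\cube$ by one that takes few random bits to sample and looks the same to a
given class of tests. A map from short seeds to $\cube$ is a
\emph{pseudorandom generator} (\PRG) that \emph{$\delta$-fools} the class if
this replacement changes the expectation of every test by at most $\delta$.
The survey \cite{Vad12} gives the background.

Tests built from halfspaces have driven much of the work on explicit
generators. Meka and Zuckerman \cite{MZ13} fooled a single halfspace by
hashing the variables into buckets and filling the buckets independently.
After work on special cases \cite{HKM13,ST17}, O'Donnell, Servedio, and Tan
\cite{OST22} extended this approach to polytopes, that is, intersections of
$m$ halfspaces, with seed length polylogarithmic in $m$. Qin, Yao, Zhao, and
Zhou \cite{QYZZ26} then treated the \emph{$k$-out-of-$m$ threshold of
halfspaces}, which accepts when at least $k$ of $m$ given halfspaces do.

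Their proof, the only one we know of, is built on that of \cite{OST22}. It
imports a regularity reduction and a Littlewood--Offord theorem for polytopes,
and it adds a long derivative computation for a new mollifier. We show that
all three can be avoided.

\subsection{Main Results}

Throughout, $\tO(\cdot)$ hides factors polylogarithmic in $\kappa$, $\log m$
and $1/\delta$. It hides no dependence on $n$.

\begin{theorem}[Theorem~\ref{thm:main}, informal]
The $k$-out-of-$m$ thresholds of halfspaces over $\cube$ are $\delta$-fooled
by an explicit \PRG{} with seed length
$\tO\bigl(\kappa^{3}\log^{6}\!m\cdot\delta^{-2}(\kappa+\log n)\bigr)$, where
$\kappa=\min\{k,m-k+1\}$.
\end{theorem}

This bound is at most $\tO(\kappa^4\log^6\!m\cdot\delta^{-2}\log n)$. It
therefore implies the main theorem of \cite{QYZZ26}, whose seed length is
$\tO(\kappa^{6+2\varepsilon}\log^{6+2\varepsilon}\!m\cdot
\delta^{-2-2\varepsilon}\log n)$, for every $\varepsilon>0$. The case $k=m$
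reproves the polytope theorem of \cite{OST22}. We do not revisit the results
of \cite{QYZZ26} on noise sensitivity, surface area and learning.

\subsection{Proof Overview}

\subsubsection{The Framework of \cite{OST22,QYZZ26}}

Both papers replace the test by a smooth function, the \emph{mollifier}, and
change the input from uniform to pseudorandom one bucket at a time. In each
step the linear forms are split into a sparse \emph{head} and a small
\emph{tail}, and the mollifier is expanded around the head. A generator for
\CNF{} formulas fools the Taylor polynomial, and derivative bounds control the
remainder. Finally, an anticoncentration bound shows that the smoothing
changed little. We keep this outline and replace the ingredients.

\subsubsection{Three Simplifications}

\paragraph{Rescaling instead of regularity.}
Multiplying a linear inequality by a positive number does not change it. We
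use this freedom to give $\sum_j\min\{a_j^2/\tau^2,1\}$ a prescribed value,
where $a$ is the weight vector and $\tau$ is a parameter. One tail bound shows
that hashing divides this sum evenly among the buckets. The upper bound on a
bucket's share makes the head sparse and the tail small. The lower bound is
the hypothesis needed for anticoncentration. No critical-index argument is
required.

\paragraph{Logistic smoothing.}
We add independent logistic noise to the $m$ linear forms. The mollifier is
then a rational function of exponentials, and a two-line computation bounds it
by $2$ on a complex strip of half-width $1/\sqrt k$. Cauchy's estimate gives
derivative bounds of every order. This replaces Section~6 of \cite{QYZZ26}.
The constants are explicit, so the order of the expansion may grow, which
removes the $\varepsilon$.

\paragraph{Anticoncentration by flipping a bucket.}
Near the boundary, a constant fraction of the buckets can typically be flipped
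so as to satisfy a new halfspace. We count such flips by spreading at most one
unit of weight over the satisfied halfspaces. By symmetry, the expected count
is at most $2k$ times the expected maximum of $m$ random walks. This replaces
both the Littlewood--Offord theorem of \cite{OST22} and the thinning argument
of \cite{QYZZ26}.

\subsection{Related Work}

Table~\ref{tab:prior} lists the closest results over the Boolean cube.

\begin{table}[ht]
\centering\small
\caption{Generators for functions of $m$ halfspaces over $\cube$.}
\label{tab:prior}
\medskip
\begin{tabular}{@{}lll@{}}
\toprule
Reference & Outer function & Seed length\\
\midrule
\cite{GOWZ10} & monotone & $O((m\log(m/\delta)+\log n)\log(m/\delta))$\\
\cite{OST22} & intersection & $\mathrm{poly}(\log m,1/\delta)\cdot\log n$\\
\cite{QYZZ26} & $k$-out-of-$m$ &
 $\tO(\kappa^{6+2\varepsilon}\log^{6+2\varepsilon}\!m\cdot
 \delta^{-2-2\varepsilon}\log n)$\\
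\midrule
This paper & $k$-out-of-$m$ &
 $\tO(\kappa^{3}\log^{6}\!m\cdot\delta^{-2}(\kappa+\log n))$\\
\bottomrule
\end{tabular}
\end{table}

Several ideas below come from earlier work. The hybrid argument over buckets
and the sandwiching step follow \cite{MZ13,HKM13}. Servedio and Tan
\cite{ST17} brought \CNF{} generators into this argument. Expanding around the
head, and viewing products of juntas as averages of \CNF{} formulas, are from
\cite{OST22}. Our generator is theirs with the two additional \textsf{XOR}
layers deleted. A generator of the same shape is used to count solutions of
\textsf{DNF} formulas in \cite{LV96,GMR13}.

Smoothing an orthant by independent noise goes back to Bentkus \cite{Ben90}.
Song and Feng \cite{SF26} bound the derivatives of the Gaussian smoothing of
the $k$-out-of-$m$ event, for fixed $k$. Our rescaling is close in spirit to
Montgomery-Smith's analysis of Rademacher sums by the $K$-functional
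\cite{MS90}.

Flipping a whole block of variables is a device of Peres \cite{Per04}. The
symmetrization in Section~\ref{sec:anti} is adapted from Kane's bound on the
average sensitivity of polytopes \cite{Kan14}. Kane assigns a point to the
first halfspace that it satisfies. We share it among all of them, which
handles every $k$ at once.

\subsection{Discussion and Future Directions}

The bounds are of interest when $\kappa$ is small, and majorities of
halfspaces remain out of reach. The factor $k$ in our anticoncentration bound
is necessary, by the examples in \cite{QYZZ26}. So a seed length
polylogarithmic in $\kappa$ seems to call for a different framework.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states all the results that we
cite. Section~\ref{sec:smooth} treats the mollifier, Section~\ref{sec:anti}
proves anticoncentration, and Section~\ref{sec:prg} analyzes the generator.

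\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic Notation}

We assume $m\ge2$ and $1\le k\le m$. (A single halfspace can be listed twice.)
The letter $u$ always denotes a uniform element of $\cube$. We write
$\ind[\cdot]$ for an indicator and $\one$ for the all-ones vector, and we set
$\sgn0=0$. For $A\in\R^{m\times n}$, the $i$-th row is $A_i$, and
$A^B\in\R^{m\times n}$ is $A$ with the columns outside $B\subseteq[n]$ set to
zero. Multi-indices $\alpha\in\mathbb Z_{\ge0}^m$ are used as usual:
$|\alpha|=\sum_i\alpha_i$, $\alpha!=\prod_i\alpha_i!$ and
$v^\alpha=\prod_iv_i^{\alpha_i}$.

\subsection{Boolean Functions}

For $y\in\R^m$, put
\[
 N(y)=\#\{i:y_i\ge0\},\qquad \Psi(y)=\ind[N(y)<k].
\]
The function $\Psi$ is nonincreasing in each coordinate. The $k$-out-of-$m$
thresholds of halfspaces are exactly the functions $x\mapsto1-\Psi(Ax+b)$ with
$A\in\R^{m\times n}$ and $b\in\R^m$. A \emph{$W$-junta} is a real function on
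$\cube$ that depends on at most $W$ variables.

\subsection{Pseudorandomness}

A random $z\in\cube$ \emph{$\eta$-fools} $f$ if $|\E f(z)-\E f(u)|\le\eta$.
A random $h:[n]\to[L]$ is \emph{$w$-wise uniform} if any $w$ of its values are
independent and uniform. When $L$ is a power of two, such an $h$ can be
sampled explicitly from $O(w\log(nL))$ bits \cite{Vad12}.

\begin{theorem}[{\cite[Theorem 3.1]{GMR13}}]\label{thm:gmr}
For $W\ge2$ and $\eta\in(0,1)$, an explicit generator with seed length
$O(W^2\log^2W+W\log W\log(1/\eta)+\log\log n)$ $\eta$-fools every width-$W$
\CNF{} formula on $\cube$.
\end{theorem}

This is stated in \cite{GMR13} for \textsf{DNF} formulas, which is equivalent
by negation. We apply it through the following observation of \cite{OST22}.

\begin{fact}\label{fact:product}
Let $f_0,f_1,\dots,f_r$ be $W$-juntas, with $f_0$ taking values in $[-1,1]$
and the others in $[0,1]$. If $z$ $\eta$-fools all width-$W$ \CNF{} formulas,
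then it $2\eta$-fools $f_0f_1\cdots f_r$.
\end{fact}

\begin{proof}
Split $f_0$ into its positive and negative parts. It suffices to get error
$\eta$ when $f_0$ also takes values in $[0,1]$. In that case
$\prod_if_i(x)=\Pr_\theta[f_i(x)>\theta_i\text{ for all }i]$, with $\theta_i$
independent and uniform in $[0,1]$. For fixed $\theta$ this event is a
conjunction of Boolean $W$-juntas, hence a width-$W$ \CNF{} formula.
\end{proof}

\subsection{Probabilistic Inequalities}

\begin{fact}\label{fact:prob}
\leavevmode
\begin{enumerate}
\item[(a)] For $a\in\R^n$ and even $q\ge2$,
 $\E\langle a,u\rangle^q\le(q-1)!!\,\|a\|_2^q\le(q\|a\|_2^2)^{q/2}$.
\item[(b)] For $a\in\R^n$, $\Pr[\langle a,u\rangle\le-\|a\|_2/2]\ge3/32$.
\item[(c)] If each of $Z_1,\dots,Z_m$ is a sum of $L$ independent variables in
 $[-1,1]$, then $\E\max_i|Z_i-\E Z_i|\le\sqrt{2L\log(2m)}$. The $Z_i$ may
 depend on each other.
\item[(d)] If $w\ge4$ is even and $X$ is a sum of $w$-wise independent
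 variables in $[0,1]$, then for $t>0$,
 $\Pr[|X-\E X|>t]\le8\bigl((w\,\E X+w^2)/t^2\bigr)^{w/2}$.
\end{enumerate}
\end{fact}

Part (a) is Khintchine's inequality. Part (b) follows by symmetry from the
Paley--Zygmund inequality for $\langle a,u\rangle^2$, using (a) with $q=4$.
Part (c) is the maximal inequality for sub-Gaussian variables
\cite[Section 2.5]{BLM13}. Part (d) is due to Bellare and Rompel \cite{BR94}.

\section{Smoothing the Threshold Function}
\label{sec:smooth}

\subsection{The Logistic Mollifier}

Let $\phi(t)=1/(1+e^{-t})$, so that $1-\phi(t)=\phi(-t)$.

\begin{definition}
Let $\xi_1,\dots,\xi_m$ be independent, each with distribution function
$\phi$. The \emph{logistic mollifier} is $\mol(y)=\E_\xi\Psi(y+\xi)$.
\end{definition}

The events $y_i+\xi_i\ge0$ are independent and have probabilities $\phi(y_i)$.
Summing over the set $S\subseteq[m]$ of events that occur gives
\begin{equation}\label{eq:mol}
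 \mol(y)=\sum_{|S|<k}\ \prod_{i\in S}\phi(y_i)\prod_{i\notin S}\phi(-y_i)
 =\sum_{|S|<k}\frac{\prod_{i\in S}e^{y_i}}{\prod_{i=1}^m(1+e^{y_i})}.
\end{equation}

\begin{lemma}\label{lem:approx}
If $2me^{-w}\le\delta$, then
$\Psi(y+w\one)-\delta\le\mol(y)\le\Psi(y-w\one)+\delta$ for all $y\in\R^m$.
\end{lemma}

\begin{proof}
We have $\|\xi\|_\infty\le w$ except with probability
$2me^{-w}$, and $\Psi$ is nonincreasing.
\end{proof}

\subsection{Derivative Bounds}

\begin{lemma}\label{lem:taylor}
For all $y,v\in\R^m$ and all integers $d\ge1$,
\[
 \Bigl|\mol(y+v)-\sum_{|\alpha|<d}\frac{\partial^\alpha\mol(y)}{\alpha!}\,
 v^\alpha\Bigr|\le2\bigl(\sqrt k\,\|v\|_\infty\bigr)^d.
\]
Moreover, $|\phi^{(j)}(t)|\le j!$ for all $t\in\R$ and $j\ge0$.
\end{lemma}

\begin{proof}
Let $\zeta\in\mathbb C^m$ satisfy $|\operatorname{Im}\zeta_i|\le1/\sqrt k$ for
all $i$. Put $r_i=|e^{\zeta_i}|$ and $\rho=1-\frac1{2k}$. Since
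$\cos\theta\ge1-\theta^2/2$, taking real parts gives
$|1+e^{\zeta_i}|\ge1+\rho r_i$. So the last expression in \eqref{eq:mol} is
holomorphic near $\zeta$, and
\[
 |\mol(\zeta)|
 \le\sum_{|S|<k}\frac{\prod_{i\in S}r_i}{\prod_i(1+\rho r_i)}
 \le\rho^{-k}\sum_{S\subseteq[m]}
 \frac{\prod_{i\in S}\rho r_i}{\prod_i(1+\rho r_i)}
 =\rho^{-k}\le2.
\]
For $v\ne0$, the function $g(t)=\mol(y+tv)$ is therefore bounded by $2$ on the
strip $|\operatorname{Im}t|\le1/(\sqrt k\|v\|_\infty)$. Cauchy's estimate
gives $|g^{(d)}(t)|/d!\le2(\sqrt k\|v\|_\infty)^d$ for real $t$, and Taylor's
theorem for $g$ on $[0,1]$ proves the first claim.

If $|\operatorname{Im}t|\le1$, then $\operatorname{Re}e^{-t}>0$, so
$|\phi(t)|\le1$. Cauchy's estimate proves the second claim.
\end{proof}

\section{Boolean Anticoncentration}
\label{sec:anti}

We now show that a small shift of the thresholds rarely changes the value of
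the test. The only hypothesis is that every row has some weight in every
bucket.

\begin{theorem}\label{thm:anti}
Let $B_1,\dots,B_L$ partition $[n]$, and let $A\in\R^{m\times n}$ satisfy
$\|A^{B_\ell}_i\|_2\ge\sigma>0$ for all $i$ and $\ell$. Then for all
$b\in\R^m$ and $\Lambda\ge\sigma$,
\[
 0\le\E\Psi(Au+b)-\E\Psi(Au+b+\Lambda\one)
 =O\Bigl(\frac{k\Lambda}{\sigma}\sqrt{\frac{\log m}{L}}\Bigr).
\]
\end{theorem}

For $y,y'\in\R^m$, define
\[
 s_i(y)=\frac{\ind[y_i\ge0]}{\max\{k,N(y)\}},\qquad
 D(y,y')=\sum_{i=1}^m\sgn(y_i-y'_i)\,\bigl(s_i(y)-s_i(y')\bigr).
\]
The weights $s_i(y)$ are nonnegative and sum to at most $1$.

\begin{lemma}\label{lem:monotone}
We always have $D(y,y')\ge0$. If $N(y)<k$ and $y_i<0\le y'_i$ for some $i$,
then $D(y,y')\ge1/k$.
\end{lemma}

\begin{proof}
Let $X=\{i:y_i\ge0\}$ and $a=\max\{k,|X|\}$, and define $X',a'$ from $y'$ in
the same way. As $D$ is symmetric, we may assume $a\le a'$. This holds
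automatically in the second claim, where $a=k$.

An index in $X'\setminus X$ contributes $1/a'$ to $D$. An index in $X\cap X'$
contributes at least $1/a'-1/a$. All other indices contribute at least $0$.
Hence
\[
 D(y,y')\ge\frac{|X'|}{a'}-\frac{|X\cap X'|}{a}.
\]
If $|X'|\le k$, then $a=a'=k$ and the right side equals $|X'\setminus X|/k$.
Otherwise $a'=|X'|$ and the right side is at least $1-|X|/a$. Both claims
follow in either case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Since $\Psi$ is nonincreasing and $b$ is arbitrary, we may cover $[0,\Lambda]$
by $\lceil\Lambda/\sigma\rceil$ intervals and treat only $\Lambda=\sigma$. Put
$y=Au+b$. We must bound the probability of the event
\[
 \mathcal E=\{N(y)<k\le N(y+\sigma\one)\}.
\]
The vectors $Y^\ell=A^{B_\ell}u$ are independent and symmetric. Negating the
coordinates of $u$ in $B_\ell$ preserves its distribution, negates $Y^\ell$,
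and exchanges $y$ with $y^\ell=y-2Y^\ell$. Thus
$\E[\sgn(Y^\ell_i)s_i(y^\ell)]=-\E[\sgn(Y^\ell_i)s_i(y)]$, and so
\begin{equation}\label{eq:flip}
 \E\sum_{\ell}D(y,y^\ell)
 =2\,\E\sum_is_i(y)\sum_\ell\sgn(Y^\ell_i)
 \le2\,\E\max_i\Bigl|\sum_\ell\sgn(Y^\ell_i)\Bigr|.
\end{equation}

Let $Z_i=\#\{\ell:Y^\ell_i\le-\sigma/2\}$. By Fact~\ref{fact:prob}(b),
$\E Z_i\ge3L/32$ for every $i$. On $\mathcal E$, some index $i$ has
$-\sigma\le y_i<0$. Every $\ell$ counted by this $Z_i$ has $y^\ell_i\ge0$, so
Lemma~\ref{lem:monotone} gives $k\sum_\ell D(y,y^\ell)\ge Z_i$. As $D$ is
nonnegative, we obtain the pointwise inequality
\[
 \frac{3L}{32}\cdot\ind[\mathcal E]
 \le k\sum_\ell D(y,y^\ell)+\max_i|Z_i-\E Z_i|.
\]
Take expectations, use \eqref{eq:flip}, and apply Fact~\ref{fact:prob}(c) to
both maxima. The result is
$\frac{3L}{32}\Pr[\mathcal E]\le(2k+1)\sqrt{2L\log(2m)}$.
\end{proof}

\section{The Generator and Its Analysis}
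\label{sec:prg}

\subsection{Construction of the Generator}

Fix $\delta\in(0,1)$ and choose parameters as follows.
\[
\boxed{\begin{array}{rcl@{\qquad}l}
 w&=&20\lceil\log_2(m/\delta)\rceil&\text{independence of the hash}\\[2pt]
 L&=&\text{least power of two}\ge k^3w^4/\delta^2&\text{number of buckets}\\[2pt]
 d&=&\lceil\log_2(L/\delta)\rceil&\text{order of the expansion}\\[2pt]
 \tau&=&1/(16w\sqrt k)&\text{cutoff between head and tail}\\[2pt]
 W&=&14dw&\text{\CNF{} width}\\[2pt]
 \eta&=&2^{-d}m^{-k-d}n^{-w}&\text{\CNF{} error}
\end{array}}
\]
Since $w\ge40$, we have $mL/\delta\le2w^4(m/\delta)^4\le2w^42^{w/5}\le2^w$.
In particular,
\begin{equation}\label{eq:params}
 mL\,2^{-w}\le\delta,\qquad 2m\,2^{-w}\le\delta,\qquad d\le w.
\end{equation}

\begin{definition}\label{def:generator}
If $n\le7wL$, the generator outputs $n$ uniform bits. Otherwise it draws a
$w$-wise uniform $h:[n]\to[L]$ and $L$ outputs $z^1,\dots,z^L$ of the
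generator in Theorem~\ref{thm:gmr} with parameters $W,\eta$, all
independently. It outputs the string $z$ with $z_j=z^{h(j)}_j$. The sets
$B_\ell=h^{-1}(\ell)$ are the \emph{buckets}.
\end{definition}

\begin{lemma}\label{lem:seed}
The seed length is
$O\bigl(k^3w^6d^4\delta^{-2}(k+\log n)\bigr)
=\tO\bigl(k^3\log^6\!m\cdot\delta^{-2}(k+\log n)\bigr)$.
\end{lemma}

\begin{proof}
The case $n\le7wL$ is immediate. Otherwise the hash costs $O(w\log n)$ bits.
We have $\log W=O(d)$ and $\log(1/\eta)=O(dw(k+\log n))$, so each of the $L$
strings $z^\ell$ costs $O(d^4w^2(k+\log n))$ bits. Finally,
$L=O(k^3w^4/\delta^2)$, $w=O(\log(m/\delta))$ and $d=O(\log(kw/\delta))$.
\end{proof}

From now on we assume $n>7wL$.

\subsection{Rescaling the Halfspaces}

For $a\in\R^n$, define $\mass(a)=\sum_j\min\{a_j^2/\tau^2,1\}$. Call a fixed
hash function $h$ \emph{balanced} for $A$ if
\[
 w\le\mass(A_i^{B_\ell})\le13w\qquad\text{for all }i\in[m],\ \ell\in[L].
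\]

\begin{lemma}\label{lem:balance}
Every $k$-out-of-$m$ threshold of halfspaces agrees on $\cube$ with some
$1-\Psi(Ax+b)$ such that $h$ is balanced for $A$ with probability at least
$1-8\delta$.
\end{lemma}

\begin{proof}
Start with any representation $(A,b)$. Because the cube is finite, we can
increase each $b_i$ slightly so that $A_ix+b_i$ never vanishes on it, and then
perturb $A$ so that it has no zero entry, without changing the function. Now
$\mass(tA_i)$ grows continuously from $0$ to $n$ as $t$ runs over
$[0,\infty)$. After multiplying each pair $(A_i,b_i)$ by a suitable $t>0$, we
have $\mass(A_i)=7wL$ for all $i$.

Then $\mass(A_i^{B_\ell})$ is a sum of $w$-wise independent variables in
$[0,1]$, and its mean is $7w$. By Fact~\ref{fact:prob}(d), it deviates from
$7w$ by more than $6w$ with probability at most
$8(8/36)^{w/2}\le8\cdot2^{-w}$. A union bound and \eqref{eq:params} finish the
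proof.
\end{proof}

\subsection{Fooling the Mollifier}

\begin{theorem}\label{thm:fool-mol}
Let $z$ be the output of the generator, conditioned on a value of $h$ that is
balanced for $A$. Then $|\E\mol(Az+b)-\E\mol(Au+b)|\le6\delta$ for every
$b\in\R^m$.
\end{theorem}

The next lemma handles a single bucket.

\begin{lemma}\label{lem:bucket}
Suppose that every row of $M\in\R^{m\times n}$ has mass at most $13w$, and
that $z'$ $\eta$-fools all width-$W$ \CNF{} formulas. Then
$|\E\mol(Mz'+c)-\E\mol(Mu+c)|\le6\cdot2^{-d}$ for every $c\in\R^m$.
\end{lemma}

\begin{proof}
Write $M=H+T$, where the head $H$ keeps the entries of absolute value greater
than $\tau$. Each row of $H$ has at most $13w$ nonzero entries. The tail
satisfies $|T_{ij}|\le\tau$ and $\|T_i\|_2^2\le13w\tau^2$. Put
\[
 Q(x)=\sum_{|\alpha|<d}\frac{\partial^\alpha\mol(Hx+c)}{\alpha!}\,(Tx)^\alpha,
 \qquad R(x)=\sqrt k\,\|Tx\|_\infty.
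\]
Lemma~\ref{lem:taylor} says that $|\mol(Mx+c)-Q(x)|\le2R(x)^d$ for all $x$.

\smallskip\noindent\emph{The Taylor polynomial.}
By the first formula in \eqref{eq:mol},
\[
 Q(x)=\sum_{|S|<k}\ \sum_{|\alpha|<d}\pm(Tx)^\alpha
 \prod_{i=1}^m\frac{\phi^{(\alpha_i)}\bigl(\pm(H_ix+c_i)\bigr)}{\alpha_i!},
\]
with signs that do not depend on $x$. Expand each $(Tx)^\alpha$ into at most
$n^d$ monomials in $x$, of degree less than $d$ and with coefficients in
$[-1,1]$. This leaves at most $m^km^dn^d$ terms in total.

Consider one term. Its factors with $\alpha_i=0$ are $13w$-juntas with values
in $[0,1]$. Fewer than $d$ factors have $\alpha_i>0$, and they are
$13w$-juntas with values in $[-1,1]$, by Lemma~\ref{lem:taylor}. Their product
with the signed monomial is a $W$-junta with values in $[-1,1]$, since
$13wd+d\le W$. So Fact~\ref{fact:product} applies to every term, and
\[
 |\E Q(z')-\E Q(u)|\le2\eta\,m^{k+d}n^d\le2\cdot2^{-d}.
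\]

\smallskip\noindent\emph{The remainder.}
Recall that $w$ is even. By Fact~\ref{fact:prob}(a),
\[
 \E(\sqrt k\,T_iu)^w\le(13kw^2\tau^2)^{w/2}=(13/256)^{w/2}\le4^{-w}.
\]
The function $(\sqrt k\,T_ix)^w$ is a sum of $n^w$ monomials, each a $w$-junta
bounded by $16^{-w}$. By Fact~\ref{fact:product}, replacing $u$ by $z'$
changes its mean by at most $2\eta n^w16^{-w}\le4^{-w}$. Summing over $i$ and
using \eqref{eq:params}, we get $\E R^w\le2m\,4^{-w}\le2^{-w}$ under both $u$
and $z'$. Since $d\le w$, Jensen's inequality gives $\E R^d\le2^{-d}$ under
both.

The Taylor polynomial and the two remainders thus contribute at most
$2\cdot2^{-d}$ each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fool-mol}]
Take $u$ independent of $z$. Let $x^\ell$ agree with $z$ on
$B_1\cup\dots\cup B_\ell$ and with $u$ elsewhere, so that $x^0=u$ and $x^L=z$.
The strings $x^{\ell-1}$ and $x^\ell$ agree outside $B_\ell$, and this common
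part is independent of $z^\ell$ and of the coordinates of $u$ in $B_\ell$.
Condition on it, and absorb its contribution together with $b$ into a vector
$c$. Lemma~\ref{lem:bucket}, with $M=A^{B_\ell}$ and $z'=z^\ell$, gives
\[
 |\E\mol(Ax^{\ell}+b)-\E\mol(Ax^{\ell-1}+b)|\le6\cdot2^{-d}.
\]
Sum over $\ell$ and use $L\,2^{-d}\le\delta$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{theorem}\label{thm:main}
Let $n\ge1$, $m\ge2$, $1\le k\le m$ and $\delta\in(0,1)$, and put
$\kappa=\min\{k,m-k+1\}$. The class of $k$-out-of-$m$ thresholds of halfspaces
over $\cube$ is $\delta$-fooled by an explicit \PRG{} with seed length
\[
 \tO\Bigl(\frac{\kappa^3\log^6\!m}{\delta^2}\,(\kappa+\log n)\Bigr).
\]
\end{theorem}

\begin{proof}
On the cube, the complement of a halfspace is a halfspace. So the complement
of a $k$-out-of-$m$ threshold is an $(m-k+1)$-out-of-$m$ threshold, and we may
assume $k=\kappa$. Use the generator of Definition~\ref{def:generator}, whose
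seed length is given by Lemma~\ref{lem:seed}. If $n\le7wL$, it has no error.
Otherwise, write the test as $1-\Psi(Ax+b)$ using Lemma~\ref{lem:balance}.
Condition on a balanced $h$, at a cost of $8\delta$ in the error.

Put $p(t)=\E\Psi(Au+b+t\one)$. Applying Lemma~\ref{lem:approx}, then
Theorem~\ref{thm:fool-mol}, then Lemma~\ref{lem:approx} again, we get
\[
 \E\Psi(Az+b)\le\E\mol(Az+b-w\one)+\delta
 \le\E\mol(Au+b-w\one)+7\delta\le p(-2w)+8\delta.
\]
The same steps with the opposite shifts give $\E\Psi(Az+b)\ge p(2w)-8\delta$.

Because $h$ is balanced,
$\|A_i^{B_\ell}\|_2^2\ge\tau^2\mass(A_i^{B_\ell})\ge w\tau^2$ for all $i$ and
$\ell$. Theorem~\ref{thm:anti}, with $\sigma=\tau\sqrt w=1/(16\sqrt{kw})$ and
$\Lambda=4w$, therefore gives
\[
 p(-2w)-p(2w)=O\Bigl(k\cdot w\sqrt{kw}\cdot\sqrt{w/L}\Bigr)
 =O\bigl(k^{3/2}w^2/\sqrt L\bigr)=O(\delta).
\]
The true mean $p(0)$ lies between $p(2w)$ and $p(-2w)$. Hence the total error
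is at most $C\delta$ for an absolute constant $C$. Running the construction
with $\delta/C$ in place of $\delta$ completes the proof.
\end{proof}

\begin{remark}
The proof also covers the full construction of \cite{OST22} analyzed in
\cite{QYZZ26}, with our hash and \CNF{} parameters. That construction
multiplies each $z^\ell$, and then $z$, coordinatewise by independent strings.
This does no harm, since width-$W$ \CNF{} formulas and $k$-out-of-$m$
thresholds of halfspaces are both closed under negating variables.
\end{remark}

\end{document}
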